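\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\title{A Short Proof that Dense Regular Oriented Graphs are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lo, Patel and Y{\i}ld{\i}z proved that, for fixed $\eps>0$ and large $n$, a regular oriented graph with $n$ vertices and degree at least $(1/4+\eps)n$ is Hamiltonian. We give a short and elementary proof, which uses neither robust expanders nor any form of the regularity lemma. It shows more generally that every large dense regular digraph has a cycle factor with few edges leaving each cycle.
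\end{abstract}

\section{Introduction}

A directed cycle through all the vertices of a digraph is called a Hamilton cycle. This paper is about degree conditions that force such a cycle in an oriented graph, that is, in a digraph with no cycle of length two.

By a theorem of Ghouila-Houri~\cite{GH}, the directed analogue of Dirac's theorem~\cite{Dirac}, a digraph on $n$ vertices is Hamiltonian if all its in- and outdegrees are at least $n/2$. For large oriented graphs, Keevash, K\"uhn and Osthus~\cite{KKO} showed that the correct bound is $\lceil(3n-4)/8\rceil$. Jackson predicted that much less is needed when all in- and outdegrees are equal.

\begin{conjecture}[\cite{Jackson}]\label{conj:Jackson}
If $d>2$ and $n\le 4d+1$, then all $d$-regular oriented graphs on $n$ vertices are Hamiltonian.
\end{conjecture}

Two disjoint regular tournaments of order $2d+1$ show that the bound on $n$ would be sharp. Lo, Patel and Y{\i}ld{\i}z established the following approximate form of the conjecture, and our purpose is to give a simpler proof of it.

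\begin{theorem}[\cite{LPY1}]\label{thm:main}
Given $\eps>0$, there is an $n_0$ such that the following holds. If $G$ is a $d$-regular oriented graph on $n\ge n_0$ vertices and $d\ge(1/4+\eps)n$, then $G$ has a Hamilton cycle.
\end{theorem}

The same authors later proved Conjecture~\ref{conj:Jackson} for large $n$, as a case of a theorem on cycle partitions~\cite{LPY2}. Both of their proofs divide the digraph into robustly expanding pieces and correct the sizes of the pieces by contracting a carefully chosen system of paths. They then apply, in each piece, the theorem of K\"uhn, Osthus and Treglown~\cite{KOT} that robust outexpanders of linear minimum semi-degree are Hamiltonian. That theorem was first proved with the regularity lemma; see~\cite{LoPatel,DeBiasio} for other approaches.

Here we start instead from a cycle factor (a family of vertex-disjoint cycles covering all vertices) and merge its cycles. The only outside results we need are Hall's theorem and a theorem of Erd\H{o}s whose three-line proof we recall. The argument is the same at every positive density and gives the following, from which Theorem~\ref{thm:main} follows by counting the edges inside a cycle.

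\begin{theorem}\label{thm:factor}
Given $\alpha,\eps>0$, there is an $n_0$ such that every $d$-regular digraph on $n\ge n_0$ vertices with $d\ge\alpha n$ has a cycle factor in which, for each cycle $C$, fewer than $\eps n|C|$ edges of the digraph leave $V(C)$.
\end{theorem}

Our merging step adapts a method of Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS}. To control the number of cycles in a $2$-factor of a Hamiltonian graph, they find an ordered blow-up of a cycle in an auxiliary graph, by sampling and Erd\H{o}s's theorem. We add that, in a regular digraph, the blow-up can be made to pass through any prescribed dense set of edges, and that it then merges all the cycles it meets. To find the initial cycle factor, we view violations of Hall's condition as sparse cuts, as do Goel, Kapralov and Khanna~\cite{GKK}. Splitting a dense regular graph along sparse cuts, and repairing the imbalance with a few crossing edges, are ideas that appear in~\cite{KLOS,GL,LPY1,LPY2}. None of the results of these papers is assumed.

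Section~\ref{sec:prelim} contains notation, the two tools and a sketch proof. We construct the initial cycle factor in Section~\ref{sec:factors} and show how to merge cycles in Section~\ref{sec:merging}. Theorems~\ref{thm:factor} and~\ref{thm:main} are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} discusses what the method leaves open.

\section{Notation and preliminaries}\label{sec:prelim}

Digraphs have no parallel edges, and have no loops unless we say so. All cycles are directed, and $|C|$ is the number of vertices of $C$. We write $uv$ for the edge from $u$ to $v$. A digraph is \emph{$d$-regular} if all its in- and outdegrees equal $d$, and $\delta^0(G)$ is the least in- or outdegree in $G$. For $X,Y\subseteq V(G)$, which may overlap, $E(X,Y)$ is the set of edges of $G$ from $X$ to $Y$, and $e(X,Y)$ is its size. We put $\overline X=V(G)\setminus X$, and the edges \emph{leaving} $X$ are those in $E(X,\overline X)$. A \emph{matching} is a set of edges no two of which share a vertex. We write $[n]=\{1,\dots,n\}$. A statement made for $a\ll b$ is asserted for all positive $a$ that are small enough in terms of $b$.

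We use one standard operation on cycles. If $uv$ and $xy$ lie on two vertex-disjoint cycles, and $uy$ and $xv$ are edges, then replacing $uv,xy$ by $uy,xv$ joins the two cycles into one. We call this an \emph{exchange}.

\subsection{Tools}

Cycle factors correspond to perfect matchings between two copies of the vertex set, so Hall's theorem takes the following form.

\begin{theorem}[\cite{Hall}]\label{thm:Hall}
A digraph on $n$ vertices has a cycle factor if it has an edge from $X$ to $Y$ for all vertex sets $X,Y$ with $|X|+|Y|>n$.
\end{theorem}

We also need a special case of Erd\H{o}s's theorem on complete partite hypergraphs.

\begin{theorem}[\cite{Erdos}]\label{thm:Erdos}
Let $1/s\ll c,1/k$, and let $I_1,\dots,I_k$ be sets of size $s$. Every subset of $I_1\times\dots\times I_k$ of size at least $cs^k$ contains a product $U_1\times\dots\times U_k$ with $|U_1|=\dots=|U_k|=3$.
\end{theorem}

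Indeed, pick three elements of $I_k$ independently at random. By convexity, the expected proportion of tuples in $I_1\times\dots\times I_{k-1}$ that all three extend to members of the subset is at least $c^3$. So some three distinct elements achieve $c^3/2$, and induction on $k$ applies.

\subsection{Sketch proof}

Let $H$ be a digraph and $uv\in E(H)$. An edge $xy$ of $H$ is a \emph{partner} of $uv$ in $H$ if $uy$ and $xv$ are also edges of $H$. (We allow $x=u$ or $y=v$.)

Given a dense regular digraph $G$, we delete a few edges at each vertex to obtain a subdigraph $H$ in which every edge has many partners (Lemma~\ref{lem:partners}). We then find a cycle factor of $G$ with an edge of $H$ on every cycle (Lemma~\ref{lem:factor}), and we take such a factor with as few cycles as possible. The key point is that the factor can be rerouted through some edge of any given dense edge set without separating two vertices that were on the same cycle (Lemma~\ref{lem:reroute}). If a cycle were short, we could reroute through a partner of one of its edges and make an exchange. If a long cycle had many edges leaving it, we could reroute through one of them. Either move would reduce the number of cycles.

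\section{Cycle factors of regular digraphs}\label{sec:factors}

We first obtain $H$ by repeatedly deleting edges with few partners.

\begin{lemma}\label{lem:partners}
Let $1/n\ll\theta\ll\eta\ll\alpha$, and let $G$ be a $d$-regular digraph on $n$ vertices with $d\ge\alpha n$. Then $G$ has a spanning subdigraph $H$ with $\delta^0(H)\ge d-\eta n$ in which every edge has at least $\theta n^2$ partners.
\end{lemma}

\begin{proof}
While some edge has fewer than $\theta n^2$ partners in the current digraph, delete one such edge. It suffices to show that no vertex ever loses $s:=\lceil\eta n\rceil$ outedges or $s$ inedges. Suppose otherwise, and let $H'$ be the digraph at the first moment when this has happened. Reversing all edges if necessary, we may assume that a vertex $u$ has lost its edges to a set $S$ of size $s$.

Every vertex of $S$ has indegree at least $d-s\ge\alpha n/2$ in $H'$. By the Cauchy--Schwarz inequality, there are at least $(s\alpha n/2)^2/n$ triples $(x,v,y)$ with $v,y\in S$ and $xv,xy\in E(H')$. For at least half of them, $uv$ was deleted no later than $uy$, and then $xy$ was a partner of $uv$ just before $uv$ was deleted. Hence $s^2\alpha^2n/8\le s\theta n^2$. This gives $s\le8\theta n/\alpha^2<\eta n$, a contradiction.
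\end{proof}

The digraph $H$ need not have a cycle factor. Call a pair $(X,Y)$ of vertex sets an \emph{obstacle} if $|X|+|Y|>n$ and $H$ has no edge from $X$ to $Y$. Edge counts below refer to $G$. For any $X,Y\subseteq V(G)$, subtracting $d|\overline Y|=e(X,\overline Y)+e(\overline X,\overline Y)$ from $d|X|=e(X,Y)+e(X,\overline Y)$ gives
\begin{equation}\label{eq:count}
e(X,Y)-e(\overline X,\overline Y)=d(|X|+|Y|-n).
\end{equation}
The next lemma groups the obstacles into a bounded number of classes.

\begin{lemma}\label{lem:classes}
Let $1/n\ll\eta\ll\gamma\ll\alpha$. Let $G$ be a $d$-regular digraph on $n$ vertices with $d\ge\alpha n$, and let $H$ be a spanning subdigraph with $\delta^0(H)\ge d-\eta n$. Then there are pairs $(X_1,Y_1),\dots,(X_m,Y_m)$ of vertex sets, with $0\le m\le2^{2/\alpha}$ and $|X_i|+|Y_i|>n$ for all $i$, such that
\begin{itemize}
\item[\rm(i)] every obstacle $(X,Y)$ satisfies $X\subseteq X_i$ and $Y\subseteq Y_i$ for some $i$;
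\item[\rm(ii)] for each $i$, every vertex is incident to at most $\gamma n$ edges of $E(X_i,Y_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $\alpha$. Let $B$ be the $d$-regular bipartite graph with vertices $v^+,v^-$ for each $v\in V(G)$, and an edge $u^+v^-$ for each $uv\in E(G)$. For $Q\subseteq V(B)$, let $\partial Q$ be the number of edges of $B$ with exactly one end in $Q$. Since $Q$ spans at most $|Q|^2/4$ edges,
\begin{equation}\label{eq:small}
\partial Q\ge d|Q|/2\quad\text{whenever }|Q|\le d.
\end{equation}
For an obstacle $(X,Y)$, \eqref{eq:count} and the bound on $\delta^0(H)$ give
\begin{equation}\label{eq:sparse}
e(\overline X,\overline Y)\le e(X,Y)\le\eta n^2.
\end{equation}
So the set $U=\{u^+:u\in X\}\cup\{v^-:v\in\overline Y\}$ has $\partial U=e(X,Y)+e(\overline X,\overline Y)\le2\eta n^2$.

Partition $V(B)$ into $k$ parts, each of size at least $d$, with at most $2k\eta n^2$ edges between different parts and with $k$ as large as possible. Note that $k=1$ is allowed and that $k\le2/\alpha$. Let $U$ come from an obstacle, and let $P$ be a part. Splitting $P$ into $P\cap U$ and $P\setminus U$ adds at most $2\eta n^2$ edges between parts. By the maximality of $k$, one of these two pieces, say $Q$, has fewer than $d$ vertices. As $\partial Q\le2(k+1)\eta n^2$, \eqref{eq:small} gives $|Q|=O(\eta n)$. Thus $U$ differs in $O(\eta n)$ vertices from a union of parts. Assigning one such union to each obstacle divides the obstacles into $m\le2^k$ nonempty classes, and any two members $(X,Y)$, $(X',Y')$ of one class satisfy $|X\triangle X'|+|Y\triangle Y'|=O(\eta n)$.

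Let $X_i=\bigcup X$ and $Y_i=\bigcup Y$, the unions being over all $(X,Y)$ in the $i$th class. Then $|X_i|+|Y_i|>n$ and (i) holds. For (ii), fix a member $(X',Y')$ of this class. Each $u\in X_i$ lies in $X$ for some member $(X,Y)$, so it has at most $\eta n$ outneighbours in $Y$, and hence $O(\eta n)$ in $Y'$. Likewise each $v\in Y_i$ has $O(\eta n)$ inneighbours in $X'$. In particular, each vertex of $X_i\setminus X'$ and each vertex of $Y_i\setminus Y'$ is incident to at least $d/2$ edges of $E(\overline{X'},\overline{Y'})$. By~\eqref{eq:sparse}, both of these sets have size $O(\eta n)$. Therefore each $u\in X_i$ has $O(\eta n)$ outneighbours in $Y_i$, and each $v\in Y_i$ has $O(\eta n)$ inneighbours in $X_i$.
\end{proof}

A single matching, chosen greedily, now removes all the obstacles.

\begin{lemma}\label{lem:factor}
Let $1/n\ll\eta\ll\alpha$. Let $G$ be a $d$-regular digraph on $n$ vertices with $d\ge\alpha n$, and let $H$ be a spanning subdigraph with $\delta^0(H)\ge d-\eta n$. Then $G$ has a cycle factor in which every cycle contains an edge of $H$.
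\end{lemma}

\begin{proof}
Choose $\gamma$ with $\eta\ll\gamma\ll\alpha$ and apply Lemma~\ref{lem:classes}. Put $f_i=|X_i|+|Y_i|-n$, and order the pairs so that $1\le f_1\le\dots\le f_m$. For $i=1,\dots,m$ in turn, choose $f_i$ edges of $E(X_i,Y_i)$ one at a time, each vertex-disjoint from all edges chosen before. This is possible: $e(X_i,Y_i)\ge f_id$ by~\eqref{eq:count}, while during stage $i$ the chosen edges cover at most $2mf_i$ vertices, which meet at most $2mf_i\gamma n<f_id$ edges of $E(X_i,Y_i)$. Let $M$ be the resulting matching.

Let $(X,Y)$ be an obstacle, and take $i$ as in Lemma~\ref{lem:classes}(i). Since $|X_i\setminus X|+|Y_i\setminus Y|<f_i$, one of the $f_i$ edges chosen at stage $i$ goes from $X$ to $Y$. So $H\cup M$ has a cycle factor by Theorem~\ref{thm:Hall}. No cycle is contained in the matching $M$.
\end{proof}

\section{Merging cycles}\label{sec:merging}

We begin by finding a blow-up of a cycle through a given dense set of edges. The reason it exists is that a random sample of a regular digraph is nearly Eulerian, so that most of its edges lie on cycles.

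\begin{lemma}\label{lem:blowup}
Let $1/n\ll\theta\le1$. Let $D$ be a regular digraph on $[n]$, with loops allowed, and let $F$ be a set of at least $\theta n^2$ of its edges. Then for some $k\ge2$ there are sets $U_1,\dots,U_k$ of size three, lying in pairwise disjoint intervals of $[n]$, such that $U_1\times U_2\subseteq F$ and $U_j\times U_{j+1}\subseteq E(D)$ for all $j$, with indices modulo $k$.
\end{lemma}

\begin{proof}
Put $r=\lceil10/\theta\rceil$, $m=r^4$ and $s=\lfloor n/m\rfloor$. Take disjoint intervals $I_1,\dots,I_m$ of size $s$, which miss fewer than $m$ vertices. Choose $x_i\in I_i$ uniformly and independently, and let $T$ be the subdigraph induced by $x_1,\dots,x_m$, with its loops removed. The expected number of edges of $F$ in $T$ is at least
\[
(\theta n^2-ms^2-2mn)/s^2\ge\theta m^2-2m.
\]

Let $b_i$ be the outdegree minus the indegree of $x_i$ in $T$, and let $b=\sum_i|b_i|$. Given $x_i$, the variable $b_i$ is a sum of $m-1$ independent variables with values in $[-1,1]$. Its mean is at most $2$ in absolute value, because $x_i$ has equal in- and outdegree in $D$ and at most $2s$ vertices lie outside $\bigcup_{j\ne i}I_j$. Hence $\mathbb E[b_i^2]\le(m-1)+4\le4m$, and so $\mathbb E[b]\le2m^{3/2}$.

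We claim that at most $m^2/r+rb$ edges of $T$ lie on no cycle of $T$. Delete the edges of one cycle after another until an acyclic digraph $T'$ remains. This changes no $b_i$, and $T'$ contains every edge in question. Order the vertices so that all edges of $T'$ go forwards, and cut the order into $r$ blocks of equal size. At most $m^2/r$ edges lie inside blocks. No edge of $T'$ enters the union of the first $j$ blocks, so at most $b$ edges leave it. Summing over $j$ proves the claim.

As $rm^{3/2}=m^2/r$, the expected number of edges of $F$ that lie on cycles of $T$ is at least $\theta m^2-2m-3m^2/r\ge\theta m^2/2$. So there is such an edge with probability at least $\theta/2$. There are at most $m\cdot m!$ nonempty sequences of distinct indices from $[m]$. Thus for one of them, say $i_1,\dots,i_k$, the probability that $x_{i_1}\cdots x_{i_k}x_{i_1}$ is a cycle of $T$ with first edge in $F$ is at least $\theta/(2m\cdot m!)$. Now apply Theorem~\ref{thm:Erdos} to the set of tuples in $I_{i_1}\times\dots\times I_{i_k}$ that form such a cycle.
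\end{proof}

We use this blow-up to reroute a cycle factor without splitting any of its cycles.

\begin{lemma}\label{lem:reroute}
Let $1/n\ll\theta\le1$. Let $G$ be a regular digraph on $n$ vertices with a cycle factor $\mathcal C$, and let $E$ be a set of at least $\theta n^2$ edges of $G$. Then $G$ has a cycle $C^*$ that contains an edge of $E$ and whose vertex set is the union of the vertex sets of some cycles of $\mathcal C$.
\end{lemma}

\begin{proof}
Label the vertices by $[n]$ so that each cycle of $\mathcal C$ runs through an interval in increasing order and then returns to its start. Let $\pi(x)$ be the successor of $x$ in $\mathcal C$. Let $D$ be the digraph on $[n]$ in which $xy$ is an edge if $x\pi(y)\in E(G)$, and let $F=\{xy:x\pi(y)\in E\}$. As $\pi$ is a permutation, $D$ is regular and $|F|=|E|$. Take $U_1,\dots,U_k$ from Lemma~\ref{lem:blowup}, and let $U$ be their union. Then $G$ contains every edge from $U_j$ to $\pi(U_{j+1})$, and $E$ contains every edge from $U_1$ to $\pi(U_2)$.

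Consider the permutations $\sigma$ of $[n]$ that agree with $\pi$ outside $U$ and map $U_j$ onto $\pi(U_{j+1})$ for each $j$. Each is the successor map of a cycle factor of $G$. Choose one with the fewest cycles. If two vertices of some $U_j$ were on different cycles of $\sigma$, then swapping their images would be an exchange and would reduce the number of cycles. So one cycle $C_j$ of $\sigma$ contains $U_j$, and hence also $\pi(U_{j+1})$.

We show that $C_{j-1}=C_j$ for each $j$. For $w\in U$, let $\rho(w)$ be the first of $\pi(w),\pi^2(w),\dots$ that lies in $U$. Since $\sigma=\pi$ outside $U$, the vertices $\pi(w)$ and $\rho(w)$ are on the same cycle of $\sigma$. Write $U_j=\{x,y,z\}$ with $x<y<z$, and note that $y$ is the only vertex of $U$ strictly between $x$ and $z$. If $x$ and $y$ are on the same cycle of $\mathcal C$, then $\rho(x)=y$. If $y$ and $z$ are, then $\rho(y)=z$. Otherwise the cycle of $\mathcal C$ through $y$ lies strictly between $x$ and $z$, and $\rho(y)=y$. In every case some $w\in U_j$ has $\rho(w)\in U_j$. Then $\pi(w)$ is on $C_{j-1}$ and $\rho(w)$ is on $C_j$, so these cycles coincide.

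Thus a single cycle $C^*$ of $\sigma$ contains $U\cup\pi(U)$. Its edges from $U_1$ to $\pi(U_2)$ belong to $E$. Finally, $V(C^*)$ is closed under $\pi$, because it contains $\pi(U)$ and $\pi=\sigma$ outside $U$. So it is a union of vertex sets of cycles of $\mathcal C$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $1/n\ll\theta\ll\eta\ll\alpha,\eps$, let $G$ be the given digraph, and take $H$ from Lemma~\ref{lem:partners}. By Lemma~\ref{lem:factor}, $G$ has a cycle factor with an edge of $H$ on every cycle. Let $\mathcal C$ be such a factor with the fewest cycles. Then
\begin{itemize}
\item[$(*)$] no cycle of $G$ that contains an edge of $H$ has as its vertex set the union of the vertex sets of two or more cycles of $\mathcal C$.
\end{itemize}

Fix $C\in\mathcal C$. We first show that $|C|\ge\theta n/4$. Suppose not, and let $uv$ be an edge of $H$ on $C$. At most $2|C|n<\theta n^2/2$ edges meet $V(C)$, so at least $\theta n^2/2$ partners of $uv$ in $H$ avoid $V(C)$. Lemma~\ref{lem:reroute}, applied to these partners, gives a cycle $C^*$ through one of them, say $xy$. Since $x\notin V(C)$, $(*)$ shows that $V(C^*)$ does not contain $V(C)$, so $C^*$ and $C$ are vertex-disjoint. Exchanging $uv,xy$ for $uy,xv\in E(H)$ now gives a cycle on $V(C)\cup V(C^*)$, contrary to $(*)$.

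Now suppose that at least $\eps n|C|$ edges leave $V(C)$. At least $(\eps-\eta)n|C|\ge\eps\theta n^2/8$ of them belong to $H$. Lemma~\ref{lem:reroute}, applied to these edges, gives a cycle $C^*$ through one of them. This cycle meets both $C$ and another cycle of $\mathcal C$, again contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:factor} with $\alpha=1/4$, and let $C$ be any cycle of the resulting factor. As $G$ is oriented, $V(C)$ spans at most $|C|^2/2$ edges. Summing the outdegrees over $V(C)$ gives
\[
d|C|<|C|^2/2+\eps n|C|,
\]
so $|C|>2(d-\eps n)\ge n/2$. The factor therefore has only one cycle.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The assumptions that $G$ is oriented and that $d\ge(1/4+\eps)n$, rather than just $d\ge\alpha n$, were used only in the last proof. The same count shows that, for any fixed $\alpha>0$ and $d\ge\alpha n$, every $d$-regular oriented graph has a cycle factor whose cycles all have length at least $(2-o(1))d$. For digraphs it gives $(1-o(1))d$. Disjoint unions of regular tournaments and of complete digraphs show that both constants are best possible.

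Our argument does not recover the exact bounds of~\cite{LPY2}, nor the second theorem of~\cite{LPY1} on strongly well-connected digraphs, because it cannot merge two long cycles that have only $o(n^2)$ edges between them. When $n\le4d+1$, Theorem~\ref{thm:factor} shows that a non-Hamiltonian $d$-regular oriented graph would have a factor consisting of exactly two such cycles, each of length $(1/2+o(1))n$. Is there an equally short way to join them? To our knowledge, Conjecture~\ref{conj:Jackson} also remains open without the assumption that $n$ is large.

\begin{thebibliography}{99}

\bibitem{BJPS} M. Buci\'c, E. Jahn, A. Pokrovskiy, and B. Sudakov, ``2-factors with $k$ cycles in Hamiltonian graphs'', \textit{J. Combin. Theory Ser.~B} \textbf{144} (2020), 150--166.

\bibitem{DeBiasio} L. DeBiasio, ``Inheritance of expansion and oriented Hamilton cycles in robust expanders: a regularity-free proof'', arXiv:2610.09072 (2026).

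\bibitem{Dirac} G.A. Dirac, ``Some theorems on abstract graphs'', \textit{Proc. Lond. Math. Soc.} \textbf{2} (1952), 69--81.

\bibitem{Erdos} P. Erd\H{o}s, ``On extremal problems of graphs and generalized graphs'', \textit{Israel J. Math.} \textbf{2} (1964), 183--190.

\bibitem{GH} A. Ghouila-Houri, ``Une condition suffisante d'existence d'un circuit hamiltonien'', \textit{C. R. Acad. Sci. Paris} \textbf{251} (1960), 495--497.

\bibitem{GKK} A. Goel, M. Kapralov, and S. Khanna, ``Perfect matchings via uniform sampling in regular bipartite graphs'', \textit{ACM Trans. Algorithms} \textbf{6} (2010); arXiv:0811.2457.

\bibitem{GL} V. Gruslys and S. Letzter, ``Cycle partitions of regular graphs'', \textit{Combin. Probab. Comput.} \textbf{30} (2021), 526--549.

\bibitem{Hall} P. Hall, ``On representatives of subsets'', \textit{J. Lond. Math. Soc.} \textbf{10} (1935), 26--30.

\bibitem{Jackson} B. Jackson, ``Long paths and cycles in oriented graphs'', \textit{J. Graph Theory} \textbf{5} (1981), 145--157.

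\bibitem{KKO} P. Keevash, D. K\"uhn, and D. Osthus, ``An exact minimum degree condition for Hamilton cycles in oriented graphs'', \textit{J. Lond. Math. Soc.} \textbf{79} (2009), 144--166.

\bibitem{KLOS} D. K\"uhn, A. Lo, D. Osthus, and K. Staden, ``The robust component structure of dense regular graphs and applications'', \textit{Proc. Lond. Math. Soc.} \textbf{110} (2015), 19--56.

\bibitem{KOT} D. K\"uhn, D. Osthus, and A. Treglown, ``Hamiltonian degree sequences in digraphs'', \textit{J. Combin. Theory Ser.~B} \textbf{100} (2010), 367--380.

\bibitem{LoPatel} A. Lo and V. Patel, ``Hamilton cycles in sparse robustly expanding digraphs'', \textit{Electron. J. Combin.} \textbf{25(3)} (2018), P3.44.

\bibitem{LPY1} A. Lo, V. Patel, and M.A. Y{\i}ld{\i}z, ``Hamilton cycles in dense regular digraphs and oriented graphs'', \textit{J. Combin. Theory Ser.~B} \textbf{164} (2024), 119--160; arXiv:2203.10112.

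\bibitem{LPY2} A. Lo, V. Patel, and M.A. Y{\i}ld{\i}z, ``Cycle partitions in dense regular digraphs and oriented graphs'', \textit{Forum Math. Sigma} \textbf{13} (2025), e79; arXiv:2309.11677.

\end{thebibliography}
\end{document}
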